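\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Uniqueness theorems for groups]{Uniqueness Theorems and Normal Structure for Linear Groups over Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Graded Uniqueness Theorem and the Cuntz-Krieger Uniqueness Theorem for Leavitt path algebras remain true when the target ring is replaced by an arbitrary group. Let $E$ be any graph, $K$ any field, and $n\geq3$. A family of group elements that satisfies the Steinberg relations over $L_K(E)$ and is nontrivial at the vertices generates the elementary group $\EL_n(L_K(E))$, up to centers, provided that the family is graded or $E$ satisfies Condition~(L). We determine exactly when a Cuntz-Krieger theorem holds for the unit group of $L_K(E)$ itself, and we classify the subgroups of $\GL_n(L_K(E))$ normalized by the elementary matrices. The method also applies to Steinberg algebras of ample groupoids.
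\end{abstract}

\maketitle

\section{Introduction}

In 1977 Cuntz \cite{Cun} discovered that certain relations among Hilbert space operators determine the $C^*$-algebra that the operators generate. Three years later Cuntz and Krieger \cite{CK} found a large family of relations with this property, and such statements are now called uniqueness theorems. Their natural setting in ring theory is the Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ \cite{AA,AMP}. Tomforde \cite[Theorems~4.8 and 6.8]{Tom} proved that a ring homomorphism on $L_K(E)$ which kills no vertex is injective in two situations. The first is when it is graded (the Graded Uniqueness Theorem). The second is when $E$ satisfies Condition~(L), meaning that every cycle has an exit (the Cuntz-Krieger Uniqueness Theorem). From these he derived a description of the graded ideals and a criterion for simplicity.

The two theorems have since been extended to uncountable graphs \cite[\S2.2]{AAS}, to commutative coefficient rings \cite{Tom2}, to higher-rank graphs \cite{ACHR}, to Steinberg algebras of ample groupoids \cite{CE,CEP}, and most recently to twisted Steinberg algebras \cite{BCC}. These results enlarge the class of algebras, but the map being tested is always a ring homomorphism.

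A separate line of work, going back to Bass \cite{Bass}, studies the groups $\GL_n(A)$ and their elementary subgroups $\EL_n(A)$. For commutative $A$ and $n\geq3$, Wilson \cite{Wil} and Golubchik \cite{Gol} described the subgroups normalized by $\EL_n(A)$, and Suslin \cite{Sus} proved that $\EL_n(A)$ is normal. For $n\geq4$, van der Kallen \cite{vdK} proved that the Steinberg group is a central extension of $\EL_n(A)$. Such results are not formal, since for a general ring $\EL_n(A)$ need not even be normal \cite{Ger}. The description of subgroups was extended to von Neumann regular rings by Vaserstein \cite{Vas} and to exchange rings by Preusser \cite{Pre}. A Leavitt path algebra is an exchange ring only under the stronger Condition~(K) \cite[\S3.3]{AAS}, and in general it has infinite stable rank and is not finite over its center.

Our aim is to remove the target ring from the uniqueness theorems. A \emph{Steinberg family} of size $n$ over a ring $A$ is a collection of group elements $\sigma_{ij}(a)$, for $a\in A$ and distinct $i,j\in\{1,\dots,n\}$, such that
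\begin{gather*}
\sigma_{ij}(a)\sigma_{ij}(b)=\sigma_{ij}(a+b),\qquad
[\sigma_{ij}(a),\sigma_{jk}(b)]=\sigma_{ik}(ab)\quad(i\neq k),\\
[\sigma_{ij}(a),\sigma_{kl}(b)]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
Our main result, Theorem~\ref{main}, concerns an arbitrary graph, an arbitrary field, and any $n\geq3$. Let $\Gamma$ be generated by a Steinberg family over $L=L_K(E)$ with $\sigma_{12}(v)\neq1$ for every vertex $v$. If the family is graded or $E$ satisfies Condition~(L), then
\[
\Gamma/Z(\Gamma)\cong\EL_n(L)/Z(\EL_n(L)).
\]
Under the same hypotheses, a group homomorphism on $\GL_n(L)$ has central kernel. Tomforde's theorems are the case of the family $e_{ij}(\pi(a))$ coming from a ring homomorphism $\pi$. We use his theorems in the proof and do not reprove them.

In \S\ref{model-sec} we isolate the properties of $L_K(E)$ that we need. They are shared by the Steinberg algebra of every ample groupoid, Hausdorff or not, over any unital ring. In \S\ref{normal-sec} we classify the subgroups of the unit group of such a ring that are normalized by the elementary units. The only restrictions concern finite orbits, and the isotropy groups of infinite orbits are arbitrary.

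In \S\ref{steinberg-sec} we prove that the Steinberg group of every Leavitt path algebra is a central extension of its elementary group for all $n\geq3$. In \S\ref{unique-sec} we deduce the uniqueness theorems. There we also find the exact condition on $E$ and $K$ for a Cuntz-Krieger theorem to hold for the unit group, with no matrices, and we treat twisted Steinberg algebras of effective groupoids. In \S\ref{simple-sec} we describe normal structure and simplicity for Leavitt path algebras. The description covers all graphs for $n\geq3$. For $n\leq2$ one case remains open; see Remark~\ref{open}.

The closest earlier result is Preusser's, which for $n\geq3$ gives the classification of subgroups, and hence the statement about homomorphisms on $\GL_n(L)$, when $L$ is unital and $E$ satisfies Condition~(K). Unit groups of purely infinite simple rings are studied in \cite{AGP}, those of the Leavitt algebras $L_K(1,d)$ in \cite{KT}, and the Steinberg groups of $L_{\mathbb F_2}(1,2)$ in \cite{Kh}.

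Several of our tools are borrowed. Shrinking supports by double commutators is standard for topological full groups \cite{Nek}, and testing ideals orbit by orbit appears in \cite{Dem}. The decomposition in Lemma~\ref{congruence} is Suslin's. The argument of \S\ref{steinberg-sec} adapts van der Kallen's, and its use of germs resembles Voronetsky's use of pro-groups \cite{Vor}.

\medskip

\noindent\textbf{Notation and Conventions:} Rings need not be unital, and ideals are two-sided. Graphs are nonempty and may have any cardinality. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The matrix $e_{ij}(a)$ differs from the identity by the entry $a$ in position $(i,j)$. The letters $U,V,W$, with or without decorations, denote compact open sets.

\section{Rings with a matrix model} \label{model-sec}

The elements of a Leavitt path algebra act as matrices on the orbits of a totally disconnected space, and a relation that holds in one column also holds near that column. In this section we make these two facts into a definition.

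\subsection{Matrix models}

\begin{definition}
A \emph{matrix model} for a ring $A$ consists of a locally compact Hausdorff space $X$ with a basis of compact open sets, and a partition of $X$ into subsets called \emph{orbits}. For each orbit $O$ we are given a nonzero unital ring $R_O$ and a homomorphism $a\mapsto a_O=(a_{yx})_{y,x\in O}$ from $A$ to the row- and column-finite matrices over $R_O$. We require the following.
\begin{itemize}
\item[(M1)] There are idempotents $p_U\in A$, for compact open $U\subseteq X$, with $p_\emptyset=0$, $p_Up_V=p_{U\cap V}$ and $p_{U\cup V}=p_U+p_V-p_{U\cap V}$. The matrix $(p_U)_O$ is diagonal, given by the indicator function of $U\cap O$. Each element of $A$ lies in some $p_UAp_U$.
\item[(M2)] If the column of $a$ at $x$ is zero, then $ap_U=0$ for some $U\ni x$. If the row of $a$ at $x$ is zero, then $p_Ua=0$ for some $U\ni x$.
\item[(M3)] For $x,y\in O$ and $c\in R_O$ there is $a\in A$ with $a_{yx}=c$.
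\end{itemize}
\end{definition}

\begin{example}
Let $\G$ be an ample groupoid with unit space $X$, and let $R$ be a unital ring. The Steinberg algebra $R\G$ \cite{Ste} is spanned by the indicator functions $1_B$ of compact open bisections. For an orbit $O$, choose $o\in O$ and arrows $\gamma_y:o\to y$. Let $R_O$ be the group ring over $R$ of the isotropy group at $o$, and put
\[
a_{yx}=\sum_{\gamma:x\to y}a(\gamma)\,\gamma_y^{-1}\gamma\gamma_x,\qquad p_U=1_U.
\]
Conditions (M1) and (M3) are clear. For (M2), write $a=\sum r_i1_{B_i}$ and restrict sources to a small neighborhood of $x$. Each $B_i$ then is empty or contains an arrow with source $x$, and two that contain the same such arrow are equal. So the restricted sum is zero if the column at $x$ is zero. Rows are treated in the same way. The same formulas, with twisted group rings, give a model for a twisted Steinberg algebra of a Hausdorff ample groupoid.
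\end{example}

\begin{example} \label{lpa-model}
The algebra $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$. The relations are $s(e)er(e)=e$, $r(e)e^*s(e)=e^*$, $e^*f=\delta_{ef}r(e)$, and $v=\sum_{s(e)=v}ee^*$ when this sum is finite and nonempty. It is graded by $\deg e=1$ and $\deg e^*=-1$.

It is also the Steinberg algebra of the boundary path groupoid \cite{Rig}, and so it has a matrix model. The space $X$ consists of the infinite paths and the finite paths ending at sinks or infinite emitters. The set $Z(\alpha)$ of points beginning with a finite path $\alpha$ is compact and open, with $p_{Z(\alpha)}=\alpha\alpha^*$. Two points are in the same orbit when they have a common tail. We have $R_O=K[t,t^{-1}]$ if the paths in $O$ are infinite and eventually periodic, and $R_O=K$ otherwise.
\end{example}

A model for $A$ gives one for $M_n(A)$ on $X\times\{1,\dots,n\}$, with orbits $O\times\{1,\dots,n\}$ and the same rings $R_O$. From now on $A$ is a ring with a matrix model.

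\subsection{Linear groups}

Let $G(A)$ be the group of invertible elements $1+a$, with $a\in A$, in the unitization of $A$. When $A$ is unital this is its unit group. Call $u\in A$ \emph{off-diagonal} if $u\in p_WAp_U$ for some disjoint $W$ and $U$. In that case $u^2=0$, and we call $1+u$ an \emph{elementary unit}. These generate a subgroup $\EL(A)$.

For an ideal $I$, let $\EL(A,I)$ be the normal closure in $\EL(A)$ of the elementary units $1+u$ with $u\in I$. Put
\begin{gather*}
G(A,I)=G(A)\cap(1+I),\\
C(A,I)=\{g\in G(A):ga-ag\in I\text{ for all }a\in A\}.
\end{gather*}
We write $\GL_n(A)$, $\EL_n(A)$, $\EL_n(A,I)$ and $C_n(A,I)$ for these groups formed with $M_n(A)$ and $M_n(I)$. Every ideal of $M_n(A)$ is of the form $M_n(I)$, because $A$ has local units.

For $n\geq2$ these elementary groups are the usual ones. Indeed, an elementary unit of $M_n(A)$ is the product of the units given by its single entries. An entry $u\in p_WAp_U$ in position $(i,i)$ gives the unit $[e_{ik}(u),e_{ki}(p_U)]$.

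\subsection{Germs}

Fix an orbit $O$ and a base point $x\in O$. A \emph{column} or \emph{row} will mean a finitely supported vector over $R_O$ indexed by $O$. The standard columns are $\delta_y$ and the standard rows are $\ep_y$. A \emph{lift} of a column $\xi$ is an element $\tilde\xi\in A$ whose column at $x$ is $\xi$. Lifts $\tilde\eta$ of rows are defined in the same way.

A statement holds \emph{for small $V$} if it holds for every compact open subset $V$ of some neighborhood of $x$, whether or not $x\in V$.

\begin{lemma} \label{germs}
Lifts exist. Any two choices of lifts give the same elements $\tilde\xi p_V$ and $p_V\tilde\eta$ for small $V$. If $\eta\xi=0$, then $p_V\tilde\eta\tilde\xi p_V=0$ for small $V$. If $\eta\xi=1$, then $p_V\tilde\eta\tilde\xi p_V=p_V$ for small $V$.
\end{lemma}

\begin{proof}
If $a_{yx}=c$, then $p_Wa$ lifts $\delta_yc$ for a small enough neighborhood $W$ of $y$. Sums of such elements lift all columns, and rows are similar. Independence of the lifts is (M2).

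If $b_{xx}=0$, then $p_Wb$ has zero column at $x$ for some $W\ni x$. So $p_Vbp_V=0$ for small $V$. Apply this to $b=\tilde\eta\tilde\xi$ or to $b=\tilde\eta\tilde\xi-p_U$ with $x\in U$.
\end{proof}

When $\eta\xi=0$ we put
\[
T(\xi,\eta)=1+\tilde\xi p_V\tilde\eta,
\]
suppressing $x$ and $V$. All assertions about such elements are meant for small $V$. By Lemma~\ref{germs}, $T$ carries sums in either variable to products. For $g\in G(A)$ we have
\begin{equation} \label{conj}
{}^gT(\xi,\eta)=T(g_O\xi,\eta g_O^{-1}).
\end{equation}
Since $[1+a,1+b]=1+ab$ whenever $a^2=b^2=ba=0$, we also have
\begin{equation} \label{comm}
T(\xi,\eta)=[T(\xi,\ep_z),T(\delta_z,\eta)]\qquad\text{if }\xi_z=\eta_z=0.
\end{equation}
If $\xi$ and $\eta$ have disjoint supports, then $T(\xi,\eta)$ is elementary. To see this, use lifts $p_W\tilde\xi$ and $\tilde\eta p_U$, where $W$ and $U$ are disjoint neighborhoods of the supports.

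Conversely, let $u\in p_WAp_U$ with $W\cap U=\emptyset$. If $x\in U$ and $\xi$ is the column of $u$ at $x$, then $\xi_x=0$ and $1+up_V=T(\xi,\ep_x)$. Also $1+u=\prod(1+up_{V_i})$ for any finite partition $U=\bigsqcup V_i$. By compactness, \emph{a subgroup contains $1+u$ if it contains $1+up_V$ for small $V$ at each $x\in U$}. We call this \emph{fragmentation}.

\subsection{Ideals}

For an ideal $I$, let $I_O$ be the set of all entries of the matrices $a_O$ with $a\in I$.

\begin{lemma} \label{ideals}
The set $I_O$ is an ideal of $R_O$, and columns and rows with entries in $I_O$ have lifts in $I$. If no orbit is a single point, then:
\begin{enumerate}
\item $\EL(A,I)\subseteq C(A,I')$ implies $I\subseteq I'$;
\item the centralizer of $\EL(A)$ in $G(A)$ is $C(A,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=a_{yz}$ with $a\in I$. Choose $f\in A$ whose column at $y$ is $\delta_wb$, and $f'\in A$ whose column at $x$ is $\delta_zb'$. For a small neighborhood $W$ of $y$, the element $fp_Waf'\in I$ lifts $\delta_wbcb'$. Together with the same argument for rows, this gives the first assertion.

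Now suppose that no orbit is a single point, and let $a\in I$. For small $V$ at $x$, the element $ap_V$ is a sum of terms $\tilde\xi p_V$, where $\xi=\delta_yc$ and $\tilde\xi\in I$. If $y\neq x$, the term is off-diagonal. If $y=x$, choose $z\in O\setminus\{x\}$ and write it as $(\tilde\xi p_V\tilde\ep_z)(\tilde\delta_zp_V)$. By compactness, $a$ is a sum of terms $u$ and $uu'$, where $u\in I$ and $u,u'$ are off-diagonal.

Taking $I=A$ gives (2). For (1), note that if $u\in p_WAp_U$ is off-diagonal and $1+u\in C(A,I')$, then $u=p_Wu-up_W\in I'$.
\end{proof}

\section{Subgroups normalized by the elementary group} \label{normal-sec}

In this section we attach an ideal to each subgroup of $G(A)$ that is normalized by $\EL(A)$. We work on one orbit at a time and assemble the results by fragmentation.

\begin{definition}
An orbit $O$ is \emph{standard} if one of the following holds:
\begin{itemize}
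\item[(i)] $O$ is infinite;
\item[(ii)] $O$ is finite, $|O|\neq2$, and $R_O$ is commutative;
\item[(iii)] $|O|=2$, the ring $A$ is an algebra over a field $K$ with $|K|\geq4$, $R_O=K$, and $a\mapsto a_O$ is $K$-linear.
\end{itemize}
\end{definition}

In case (iii), the elements $\tilde\delta_yp_V\tilde\ep_z$ multiply as matrix units by Lemma~\ref{germs}. So for small $V$ the formula
\[
\iota(s)=1+\sum_{y,z}(s-1)_{yz}\,\tilde\delta_yp_V\tilde\ep_z
\]
defines a homomorphism $\iota:\SL_2(K)\to\EL(A)$. It sends $e_{yz}(c)$ to $T(\delta_yc,\ep_z)$, and it satisfies
\begin{equation} \label{two}
{}^g\iota(s)=\iota({}^{g_O}s)\qquad(g\in G(A)).
\end{equation}

Let $H\subseteq G(A)$ be a subgroup normalized by $\EL(A)$. For $x\in O$, let $\N_x$ be the additive group of columns $\xi$ such that $\xi_x=0$ and $T(\xi,\ep_x)\in H$ for small $V$ at $x$. If $\ep_xg_O=\ep_x$ and $\xi_x=0$, then \eqref{conj} gives $[g,T(\xi,\ep_x)]=T((g_O-1)\xi,\ep_x)$. For such $g$ and $\xi$ it follows that
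\begin{equation} \label{key}
(g_O-1)\xi\in\N_x\quad\text{if }g\in H,\text{ or if }g\in\EL(A)\text{ and }\xi\in\N_x.
\end{equation}

\begin{lemma} \label{level}
If $|O|\geq3$, there is an ideal $J_O$ of $R_O$ such that, for every $x\in O$, the group $\N_x$ consists of the columns that vanish at $x$ and have entries in $J_O$.
\end{lemma}

\begin{proof}
For $y\neq x$ put $J_{yx}=\{c:\delta_yc\in\N_x\}$. Let $x,y,z$ be distinct, and let $b\in R_O$.

Let $\xi\in\N_x$. By cutting down a lift, we find an off-diagonal $u$ whose column at $y$ is $\delta_zb$, whose other columns on the support of $\xi$ vanish, and whose row at $x$ vanishes. Applying \eqref{key} to $1+u$ gives
\begin{equation} \label{ent}
b\xi_y\in J_{zx}.
\end{equation}
In particular $R_OJ_{yx}\subseteq J_{zx}$.

Next let $c\in J_{yx}$, and form $h=T(\delta_yc,\ep_x)\in H$ with $V$ a small neighborhood of $x$. Then $\ep_zh_O=\ep_z$ and $(h_O-1)\delta_xb=\delta_ycb$. So \eqref{key}, applied at $z$, gives $J_{yx}R_O\subseteq J_{yz}$.

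Hence all the sets $J_{yx}$ are equal to one ideal $J_O$. By \eqref{ent} it contains every entry of every element of $\N_x$.
\end{proof}

\begin{proposition} \label{local}
Let $H$ be normalized by $\EL(A)$, and let $O$ be a standard orbit. There is an ideal $J_O$ of $R_O$ with the following properties.
\begin{enumerate}
\item For $x\in O$, every column that vanishes at $x$ and has entries in $J_O$ lies in $\N_x$.
\item For $g\in H$ and $a\in A$, the matrix $(ga-ag)_O$ has entries in $J_O$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $|O|=1$, take $J_O=0$. If $|O|\geq3$, take $J_O$ from Lemma~\ref{level}. It then suffices to show that for $g\in H$ the matrix $g_O$ is a central scalar modulo $J_O$.

Suppose that $O$ is infinite. Fix distinct $x,y\in O$ and $c\in R_O$. Choose $z\neq y$ outside the supports of $g_O\delta_x$ and $g_O\delta_y$. Let $s=1+u=T(\delta_yc,\ep_x)$, where $V$ is a small neighborhood of $x$ containing no other point of the support of $g_O\delta_x$. The rows of $u$ and $gu$ at $z$ vanish, so
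\[
h=[g,s]=(1+gug^{-1})(1-u)\in H
\]
satisfies $\ep_zh_O=\ep_z$. The column $s_Og_O\delta_x$ vanishes at $z$, and $(h-1)sg=gu-ug$. By \eqref{key},
\[
(gu-ug)_O\,\delta_x=g_O\delta_yc-\delta_ycg_{xx}\in\N_z.
\]
Thus $g_O$ is diagonal modulo $J_O$, and $g_{yy}c\equiv cg_{xx}$ for all $c$, as required.

Suppose that $3\leq|O|<\infty$. Every elementary matrix over $R_O$ is the image of an elementary unit. So the image $H_O$ of $H$ in $\GL_{|O|}(R_O)$ is normalized by the elementary group. By the theorem of Wilson and Golubchik \cite{Wil,Gol}, there is an ideal $J$ of the commutative ring $R_O$ such that $H_O$ contains all $e_{yx}(c)$ with $c\in J$ and is scalar modulo $J$. If $h\in H$ and $h_O=e_{yx}(c)$, then \eqref{key} gives $\delta_yc\in\N_z$ for any third point $z$. Hence $J\subseteq J_O$.

Finally, suppose that $|O|=2$. If $H_O$ consists of scalars, take $J_O=0$. Otherwise $[H_O,\SL_2(K)]=\SL_2(K)$, because $\SL_2(K)$ is perfect and is simple modulo its center. By \eqref{two} we have $\iota([h_O,s])=[h,\iota(s)]\in H$ for $h\in H$. So each $s\in\SL_2(K)$ has $\iota(s)\in H$ for small $V$, and we take $J_O=K$.
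\end{proof}

The converse half of the classification requires a commutator formula.

\begin{lemma} \label{congruence}
Let $I$ be an ideal, and let $O$ be a standard orbit with $|O|\geq3$. Let $\xi,\zeta$ be columns and $\eta$ a row with $\eta\xi=0$ and $\eta\zeta=1$. Let $(\xi',\eta',\zeta')$ be another such triple, congruent to $(\xi,\eta,\zeta)$ modulo $I_O$. Then, for small $V$, the elements $T(\xi,\eta)$ and $T(\xi',\eta')$ lie in $\EL(A)$ and are congruent modulo $\EL(A,I)$.
\end{lemma}

\begin{proof}
Suppose first that $\xi_z=\xi'_z=0$ for some $z$, which is always so when $O$ is infinite. Put $\hat\eta=\eta-\eta_z\ep_z$. By \eqref{comm},
\[
T(\xi,\eta)=T(\xi,\eta_z\ep_z)\,[T(\xi,\ep_z),T(\delta_z,\hat\eta)].
\]
This is a word in elementary units, and $T(\xi',\eta')$ is the same word in the corresponding units. By additivity and Lemma~\ref{ideals}, corresponding letters differ by elementary units $1+u$ with $u\in I$.

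If $O$ is finite, then $R_O$ is commutative. Ordering $O$, we have Suslin's decomposition
\[
\xi=\sum_{y<z}\xi^{yz},\qquad
\xi^{yz}=(\delta_y\eta_z-\delta_z\eta_y)(\xi_y\zeta_z-\xi_z\zeta_y).
\]
Each $\xi^{yz}$ is supported on $\{y,z\}$, is annihilated by $\eta$, and is congruent to the corresponding summand of $\xi'$. So the first case applies to each factor of $T(\xi,\eta)=\prod T(\xi^{yz},\eta)$.
\end{proof}

\begin{proposition} \label{formula}
Suppose that all orbits are standard. Then $\EL(A)$ is perfect. For every ideal $I$, the group $\EL(A,I)$ is normal in $G(A)$ and contains $[C(A,I),\EL(A)]$.
\end{proposition}

\begin{proof}
Let $g\in G(A)$, and let $s=T(\xi,\ep_x)$ with $\xi_x=0$. We claim that for small $V$:
\begin{itemize}
\item[(a)] $s\in[\EL(A),\EL(A)]$;
\item[(b)] ${}^gs\in\EL(A,I)$ if $\xi$ has entries in $I_O$;
\item[(c)] $[g,s]\in\EL(A,I)$ if $g\in G(A,I)$.
\end{itemize}
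If $|O|=1$, then $s=1$.

If $|O|\geq3$, then (a) follows from \eqref{comm} after splitting $\xi$ into its entries. For (b) and (c), use \eqref{conj} and Lemma~\ref{congruence}. Compare the triple $(g_O\xi,\ep_xg_O^{-1},g_O\delta_x)$ with $(0,\ep_xg_O^{-1},g_O\delta_x)$ for (b), and with $(\xi,\ep_x,\delta_x)$ for (c).

If $|O|=2$, then (a) holds because $\SL_2(K)$ is perfect. When $I_O=0$, the elements in (b) and (c) are trivial by \eqref{two}. When $I_O=K$, they are values of $\iota$, and each such value lies in $\EL(A,I)$ for small $V$. This proves the claim.

By fragmentation, (a) shows that $\EL(A)$ is perfect, (b) that $\EL(A,I)$ is normal in $G(A)$, and (c) that $[G(A,I),\EL(A)]\subseteq\EL(A,I)$. Clearly $[C(A,I),\EL(A)]\subseteq G(A,I)$. The three subgroups lemma and perfectness now give the last assertion.
\end{proof}

\begin{theorem} \label{sandwich}
Let $A$ be a ring with a matrix model whose orbits are all standard. A subgroup $H$ of $G(A)$ is normalized by $\EL(A)$ if and only if
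\[
\EL(A,I)\subseteq H\subseteq C(A,I)
\]
for some ideal $I$. If no orbit is a single point, then $I$ is unique.
\end{theorem}

\begin{proof}
Suppose that $H$ is normalized by $\EL(A)$. Take the ideals $J_O$ of Proposition~\ref{local}, and let $I$ consist of all $a$ such that each $a_O$ has entries in $J_O$. This is an ideal. Property (1) and fragmentation show that $H$ contains every elementary unit $1+u$ with $u\in I$, and hence contains $\EL(A,I)$. Property (2) says that $H\subseteq C(A,I)$.

The converse follows from Proposition~\ref{formula}, and uniqueness from Lemma~\ref{ideals}.
\end{proof}

\section{Steinberg families} \label{steinberg-sec}

Let $\St_n(A)$ be the group generated by a universal Steinberg family, and let $\phi:\St_n(A)\to\EL_n(A)$ send $\sigma_{ij}(a)$ to $e_{ij}(a)$. In this section we show that $\ker\phi$ is central for Leavitt path algebras. The classical proof needs spare matrix indices. We use points of an infinite orbit in their place, and this requires generators for all off-diagonal elements.

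\begin{definition}
An \emph{elementary family} over $A$ assigns a group element $\sigma(u)$ to each off-diagonal $u$, subject to the following relations.
\begin{itemize}
\item[(E1)] If $W\cap U=\emptyset$ and $u,u'\in p_WAp_U$, then $\sigma(u+u')=\sigma(u)\sigma(u')$.
\item[(E2)] If $W\cap U=W'\cap U'=W\cap U'=\emptyset$, $u\in p_WAp_U$, and $u'\in p_{W'}Ap_{U'}$, then $[\sigma(u),\sigma(u')]=\sigma(uu')$.
\end{itemize}
\end{definition}

\begin{lemma} \label{hall}
Let $f,m,h$ be elements of a group. If $f$ commutes with $h$, and $[m,h]$ commutes with both $h$ and $[f,m]$, then $[f,[m,h]]=[[f,m],h]$.
\end{lemma}

\begin{proof}
We have
\[
{}^f[m,h]=[[f,m]m,h]={}^{[f,m]}[m,h]\cdot[[f,m],h]=[m,h]\,[[f,m],h],
\]
and the last two factors commute.
\end{proof}

\begin{lemma} \label{infinite}
Let $\Sigma$ be a group generated by an elementary family over $A$, and let $\phi:\Sigma\to G(A)$ be a homomorphism with $\phi(\sigma(u))=1+u$ for all off-diagonal $u$. Suppose that $W\cap U=\emptyset$ and that every point of $U$ has an infinite orbit. Then $\ker\phi$ commutes with $\sigma(p_WAp_U)$.
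\end{lemma}

\begin{proof}
Fix a base point $x$ with infinite orbit $O$. When $\xi$ and $\eta$ have disjoint supports, put $S(\xi,\eta)=\sigma(\tilde\xi p_V\tilde\eta)$. If $(\xi',\eta')$ is another such pair, and $\xi$ and $\eta'$ also have disjoint supports, then (E2) and Lemma~\ref{germs} give
\begin{equation} \label{S}
[S(\xi,\eta),S(\xi',\eta')]=
\begin{cases}1&\text{if }\eta\xi'=0,\\ S(\xi,\eta')&\text{if }\eta\xi'=1.\end{cases}
\end{equation}
Now let $\xi$ and $\eta$ satisfy only $\eta\xi=0$. Choose $z\in O$ outside their supports, and put
\[
Y(\xi,\eta)=[S(\xi,\ep_z),S(\delta_z,\eta)].
\]
Another choice $z'$ gives the same element for small $V$. This follows from \eqref{S} and Lemma~\ref{hall}, applied to $f=S(\xi,\ep_z)$, $m=S(\delta_z,\ep_{z'})$ and $h=S(\delta_{z'},\eta)$.

We claim that for every off-diagonal $u$, and small $V$,
\begin{equation} \label{equiv}
{}^{\sigma(u)}Y(\xi,\eta)=Y\big((1+u_O)\xi,\ \eta(1-u_O)\big).
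\end{equation}
Write $u\in p_{W'}Ap_{U'}$ with $W'\cap U'=\emptyset$. Suppose first that $z$ can be chosen so that the row and the column of $u$ at $z$ both vanish. By (M2) we may then assume that $z\notin W'\cup U'$. Relations (E1) and (E2) give
\[
{}^{\sigma(u)}S(\xi,\ep_z)=S((1+u_O)\xi,\ep_z),\qquad
{}^{\sigma(u)}S(\delta_z,\eta)=S(\delta_z,\eta(1-u_O)),
\]
and \eqref{equiv} follows.

In general, let $F_0$ be the union of the supports of $\xi$ and $\eta$. Let $F$ be the union of $F_0$ with the supports of the rows and columns of $u$ at points of $F_0$. Choose three points of $O$ outside the finite set $F$. Partition $W'$ and $U'$ into compact open sets $W_i$ and $U_j$, each containing at most one of these points. Then $\sigma(u)=\prod\sigma(p_{W_i}up_{U_j})$, and each piece $p_{W_i}up_{U_j}$ has zero row and column at one of the three points. If $u'$ is a sum of some of the pieces, then $(1+u'_O)\xi$ and $\eta(1-u'_O)$ are supported in $F$. So the first case applies to the pieces one after another, and this proves \eqref{equiv}.

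Write $\kappa\in\ker\phi$ as a word in the generators. By \eqref{equiv}, it commutes with $Y(\xi,\eta)$ for small $V$. If $\xi_x=0$, then $Y(\xi,\ep_x)=S(\xi,\ep_x)$ by \eqref{S}. Hence, for $u\in p_WAp_U$, the element $\kappa$ commutes with $\sigma(up_V)$ for small $V$ at each $x\in U$. By compactness and (E1), it commutes with $\sigma(u)$.
\end{proof}

\begin{lemma} \label{extend}
For $n\geq3$ there is an elementary family over $M_n(A)$ in $\St_n(A)$ that extends the generators $\sigma_{ij}(a)$ and satisfies $\phi(\sigma(u))=1+u$.
\end{lemma}

\begin{proof}
Let $W,U\subseteq X$ be disjoint, let $a\in p_WA$ and $b\in Ap_U$, and let $i,k,l$ be distinct. Since $p_Ua=0$ and $ba=0$, Lemma~\ref{hall} applies to $f=\sigma_{il}(a)$, $m=\sigma_{lk}(b)$ and $h=\sigma_{ki}(p_U)$. It gives
\begin{equation} \label{diag}
[\sigma_{il}(a),\sigma_{li}(b)]=[\sigma_{ik}(ab),\sigma_{ki}(p_U)].
\end{equation}
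For $u\in p_WAp_U$ define $\sigma_{ii}(u)=[\sigma_{ik}(u),\sigma_{ki}(p_U)]$. This does not depend on $k$ or $U$. To see this, take $a=u$ and $b=p_{U'}$ in \eqref{diag}, where $U'\subseteq U$ and $up_{U'}=u$.

By the Steinberg relations, a word in generators not involving the index $k$ acts on the abelian groups $\prod_{j\neq k}\sigma_{jk}(A)$ and $\prod_{j\neq k}\sigma_{kj}(A)$ through its matrix. For each $k\neq i$ we can write $\sigma_{ii}(u)$ as such a word. So for $j\neq k$ and $c\in A$,
\begin{equation} \label{act}
{}^{\sigma_{ii}(u)}\sigma_{jk}(c)=
\begin{cases}\sigma_{jk}(c+uc)&\text{if }j=i,\\ \sigma_{jk}(c-cu)&\text{if }k=i,\\ \sigma_{jk}(c)&\text{otherwise.}\end{cases}
\end{equation}
In particular $\sigma_{ii}(u')$ commutes with $\sigma_{ik}(u)$ for $u,u'\in p_WAp_U$. The identity $[ff',h]={}^f[f',h]\,[f,h]$ then shows that $\sigma_{ii}$ is additive on $p_WAp_U$.

We check (E2) for two matrices with single entries, $a$ in position $(i,j)$ and $b$ in position $(k,l)$. When $i=l$, the hypothesis of (E2) gives disjoint sets $W,U$ with $a\in p_WA$ and $b\in Ap_U$, so that $ba=0$.
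\begin{itemize}
\item If $i\neq j$ and $k\neq l$, then (E2) is \eqref{diag} when $(k,l)=(j,i)$, and is a Steinberg relation otherwise.
\item If exactly one of $i=j$ and $k=l$ holds, then (E2) follows from \eqref{act}.
\item If both hold, write $\sigma_{kk}(b)$ as its defining commutator, using an auxiliary index different from $i$ and $k$, and using the set $U$ above when $i=k$. By \eqref{act}, its conjugate by $\sigma_{ii}(a)$ is $\sigma_{kk}(b)$ if $i\neq k$, and is $\sigma_{kk}(b+ab)$ if $i=k$.
\end{itemize}

For an arbitrary off-diagonal $u\in M_n(A)$, put $\sigma(u)=\prod_{i,j}\sigma_{ij}(u_{ij})$. The factors commute by the cases just checked, so (E1) holds. In the situation of (E2), the map $\sigma$ is therefore additive on $M=p_{W\cup W'}M_n(A)p_{U'}$. If $u_0$ is one of the single-entry summands of $u$, the same cases give ${}^{\sigma(u_0)}\sigma(m)=\sigma(m+u_0m)$ for $m\in M$. Composing these conjugations proves (E2).
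\end{proof}

For finite orbits we use the known commutative case. The kernel of $\St_m(R)\to\EL_m(R)$ is central for every commutative unital ring $R$ when $m\geq4$ \cite{vdK}. For $m=3$ it is central when $R$ is a field $K$ \cite[\S9]{Mil} or $K[t,t^{-1}]$ \cite{Hur,Mor}, being generated by Steinberg symbols.

\begin{theorem} \label{central}
Let $n\geq3$. The kernel of $\phi:\St_n(A)\to\EL_n(A)$ is central in each of the following cases:
\begin{enumerate}
\item $A$ has a matrix model in which all orbits are infinite;
\item $A=L_K(E)$ for an arbitrary graph $E$ and field $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) follows from Lemmas~\ref{infinite} and \ref{extend}.

Every Leavitt path algebra is a directed union of Leavitt path algebras of finite graphs \cite[\S1.6]{AAS}, and $\St_n$ commutes with direct limits. So in (2) we may assume that $E$ is finite. A finite orbit contains a sink or a path $ccc\cdots$ with $c$ a cycle. Indeed, a path in any other orbit either has infinitely many tails or passes through a vertex with two different first-return paths. Thus the union $X_0$ of the finite orbits is a finite set.

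Let $J$ be the ideal of all $a$ with $a_O=0$ for every finite orbit $O$. Then
\[
A/J\cong\prod_{O\subseteq X_0}M_{|O|}(R_O).
\]
By (M2), each element of $J$ lies in some $p_UAp_U$ with $U\cap X_0=\emptyset$.

The theorem holds for $A/J$. Lemma~\ref{extend}, applied to the model of $A/J$ on $X_0$, produces in $\St_n(A/J)$ a Steinberg family of size $n|O|$ over each $R_O$. These families commute with each other and generate the group. So $\St_n(A/J)$ is a quotient of $\prod\St_{n|O|}(R_O)$, compatibly with $\phi$, and the commutative case applies.

Let $N\subseteq\St_n(A)$ be generated by the elements $\sigma_{ij}(a)$ with $a\in J$. By Lemmas~\ref{infinite} and \ref{extend}, $\ker\phi$ commutes with $N$. Any $s\in N$ is a word in generators with entries in a single $p_UAp_U$, where $U\cap X_0=\emptyset$. For $c\in A$, write $c=c'+c''$ with $c'=(1-p_U)c(1-p_U)$ and $c''\in J$. Then $\sigma_{kl}(c')$ commutes with $s$ by (E2), while $\sigma_{kl}(c'')\in N$. It follows that $N$ is normal, so that $\St_n(A)/N=\St_n(A/J)$. It also follows that $N\cap\ker\phi$ is central.

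Let $\kappa\in\ker\phi$. Its image in $\St_n(A/J)$ is central, so $[\kappa,s]\in N\cap\ker\phi$ for every $s\in\St_n(A)$. Hence $s\mapsto[\kappa,s]$ is a homomorphism into the center. It is trivial because $\St_n(A)$ is perfect.
\end{proof}

\section{The Uniqueness Theorems} \label{unique-sec}

We now combine the two preceding sections with the uniqueness theorems for rings. Given a Steinberg family of size $n\geq3$, the additive groups $I_{ij}=\{a:\sigma_{ij}(a)=1\}$ satisfy $I_{ij}A\subseteq I_{ik}$ and $AI_{ij}\subseteq I_{kj}$ for distinct $i,j,k$. Since $A$ has local units, they all equal one ideal, which we call the \emph{kernel} of the family.

\begin{lemma} \label{recognition}
Let $n\geq3$, and let $A$ be as in Theorem~\ref{central}. If $\Gamma$ is generated by a Steinberg family of size $n$ over $A$ with zero kernel, then the kernel of $\St_n(A)\to\Gamma$ is central, and $\Gamma/Z(\Gamma)\cong\EL_n(A)/Z(\EL_n(A))$.
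\end{lemma}

\begin{proof}
Write $\Sigma=\St_n(A)$, and let $N$ be the kernel of $\Sigma\to\Gamma$. All orbits for $M_n(A)$ are standard, so Theorem~\ref{sandwich} gives an ideal $I$ with $\EL_n(A,I)\subseteq\phi(N)\subseteq C_n(A,I)$.

Let $a=ap_U\in I$. Then $\sigma_{13}(a)\kappa\in N$ for some $\kappa\in\ker\phi$. As $\kappa$ is central,
\[
\sigma_{12}(a)=[\sigma_{13}(a)\kappa,\sigma_{32}(p_U)]\in N.
\]
Hence $I=0$, and so $[N,\Sigma]\subseteq\ker\phi\subseteq Z(\Sigma)$.

Since $\Sigma$ is perfect, $\Sigma/Z(\Sigma)$ has trivial center, by Gr\"un's lemma. Thus $N$ is central, and $Z(\Sigma/N')=Z(\Sigma)/N'$ for every central subgroup $N'$. Taking $N'=N$ and $N'=\ker\phi$ identifies both groups in the statement with $\Sigma/Z(\Sigma)$.
\end{proof}

\begin{definition}
A Steinberg family over $L=L_K(E)=\bigoplus_{k\in\Z}L_k$ is \emph{graded} if the abelian group $\sigma_{12}(L)$ is the direct sum of its subgroups $\sigma_{12}(L_k)$.
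\end{definition}

\begin{theorem}[Graded and Cuntz-Krieger Uniqueness for groups] \label{main}
Let $E$ be a graph, $K$ a field, $L=L_K(E)$, and $n\geq3$. Let $\{\sigma_{ij}(a)\}$ be a Steinberg family of size $n$ over $L$ in a group $\Gamma$, with $\sigma_{12}(v)\neq1$ for all $v\in E^0$. Suppose that the family is graded or that $E$ satisfies Condition~(L).
\begin{enumerate}
\item If the family generates $\Gamma$, then $\sigma_{ij}(a)\mapsto e_{ij}(a)$ induces an isomorphism
\[
\Gamma/Z(\Gamma)\cong\EL_n(L)/Z(\EL_n(L)).
\]
\item If $\sigma_{ij}(a)=\pi(e_{ij}(a))$ for a group homomorphism $\pi:\GL_n(L)\to\Gamma$, then every element of $\ker\pi$ commutes with $M_n(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of the family contains no vertex, and it is a graded ideal if the family is graded. So it is zero by \cite[Theorems~4.8 and 6.8]{Tom}; see \cite[\S2.2]{AAS} for uncountable graphs. Part (1) now follows from Lemma~\ref{recognition}.

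For (2), Theorem~\ref{sandwich} gives an ideal $I$ with $\EL_n(L,I)\subseteq\ker\pi\subseteq C_n(L,I)$. This ideal is contained in the kernel of the family, so $I=0$.
\end{proof}

\begin{remark}
A ring homomorphism $\pi:L\to B$ induces a group homomorphism $\GL_3(L)\to\GL_3(B)$. Its family is graded when $\pi$ is. If $\pi(a)=0$, part (2) says that $e_{12}(a)$ commutes with $M_3(L)$, so $a=0$. Thus Theorem~\ref{main} contains both of Tomforde's theorems. The range $n\geq3$ in part (1) is optimal, since for $n=2$ the relations define a free product.
\end{remark}

Part (2) has a version for the unit group itself. If $\alpha$ and $\beta$ are finite paths with the same range and neither begins with the other, then $1+\alpha\beta^*$ is an elementary unit. We call such units \emph{basic}. A loop is \emph{isolated} if no other edge meets its vertex.

\begin{theorem} \label{units}
For a graph $E$ and a field $K$, the following are equivalent.
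\begin{enumerate}
\item Every group homomorphism on $G(L_K(E))$ that kills no basic unit has kernel commuting with $L_K(E)$.
\item Every cycle without exits is an isolated loop. In addition, if $|K|\leq3$, then no sink is the range of exactly two paths, counting the path of length zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L_K(E)$. Assume (2), and let $H$ be a normal subgroup containing an element $g$ with $b=ga-ag\neq0$ for some $a\in L$. We must find a basic unit in $H$.

By the Reduction Theorem \cite[Theorem~2.2.11]{AAS}, there are paths $\mu,\nu$ such that $\mu^*b\nu$ is a nonzero multiple of a vertex or a nonzero Laurent polynomial in a cycle without exits. We have $b_O=0$ for every one-point orbit, and by (2) cycles without exits have one-point orbits. So $LbL$ contains a vertex $v$. For every orbit $O$ meeting $Z(v)$, the entries of $b_O$ therefore generate the unit ideal, and $|O|\geq2$. In particular, $v$ does not connect to a cycle without exits.

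The set $Z(v)$ contains a path $x$ that either ends at a sink or is infinite and not eventually periodic. To see this, suppose that $v$ connects to no sink. If every finite path from $v$ has two extensions neither of which begins with the other, then some countable subgraph carries uncountably many infinite paths from $v$, and only countably many of them are eventually periodic. Otherwise some finite path from $v$ has a unique continuation. This continuation never repeats a vertex, since it would then contain a cycle without exits.

By (2), the orbit $O$ of $x$ is standard, and Proposition~\ref{local} gives $J_O=R_O$. Choose $y\in O\setminus\{x\}$, and write $x=\beta z$ and $y=\alpha z$. The column of $\alpha\beta^*$ at $x$ is supported at $y$, so $1+\alpha\beta^*p_V\in H$ for small $V$. The sets $Z(\beta\gamma)$, with $\gamma$ an initial segment of $z$, form a neighborhood basis at $x$. Hence $H$ contains a basic unit $1+\alpha\gamma(\beta\gamma)^*$.

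Conversely, suppose that $c$ is a cycle without exits, based at $w$, that is not an isolated loop. The orbit $O$ of $ccc\cdots$ has at least two points. The ideal $I$ generated by $c-w$ has $I_O=(t-1)$ and vanishes on all other orbits, so it contains no vertex. Thus the normal subgroup $G(L,I)$ contains no basic unit. It does contain a nontrivial elementary unit, and such a unit does not commute with $L$.

If a sink is the range of exactly two paths, it generates a direct summand $M_2(K)$ of $L$. For $|K|\leq3$, the derived subgroup of $\SL_2(K)$ is normal in $\GL_2(K)$, is not central, and contains no transvection. So (1) fails in this case too.
\end{proof}

The Cuntz-Krieger theorem also extends to effective groupoids, that is, those in which the interior of the isotropy is the unit space.

\begin{theorem} \label{groupoid}
Let $\G$ be an effective Hausdorff ample groupoid, $R$ a commutative unital ring, $A$ a possibly twisted Steinberg algebra of $\G$ over $R$, and $n\geq3$.
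\begin{enumerate}
\item Let $\pi$ be a group homomorphism on $\GL_n(A)$ with $\pi(e_{12}(rp_U))\neq1$ whenever $r\neq0$ and $U\neq\emptyset$. Then $\ker\pi$ commutes with $M_n(A)$.
\item Suppose that all orbits are infinite, and let $\Gamma$ be generated by a Steinberg family of size $n$ with $\sigma_{12}(rp_U)\neq1$ whenever $r\neq0$ and $U\neq\emptyset$. Then $\Gamma/Z(\Gamma)\cong\EL_n(A)/Z(\EL_n(A))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every nonzero ideal of $A$ contains some $rp_U\neq0$ \cite{CE,BCC}. So (2) follows from Lemma~\ref{recognition}.

For (1), suppose that $g\in\ker\pi$ and $b=ga-ag\neq0$. The ideal generated by the entries of $b$ contains some $rp_U\neq0$. We claim that $U$ meets an orbit $O$ that is infinite or has trivial isotropy.

Suppose that all orbits meeting $U$ are finite. The size of the orbit is a lower semicontinuous function on $X$. By Baire's theorem it is bounded on a nonempty open subset of $U$, and so it is constant on a smaller one. Let $x$ lie in this smaller set. Transport a small neighborhood $V$ of $x$ to disjoint neighborhoods of the points in the orbit of $x$. Counting points shows that each orbit meets $V$ at most once. Every isotropy arrow at $x$ then lies in the interior of the isotropy, and so is a unit. This proves the claim.

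The orbit $O\times\{1,\dots,n\}$ is standard. By Proposition~\ref{local}(2), the ideal attached to it by $H=\ker\pi$ contains $r$. By Proposition~\ref{local}(1), $e_{12}(rp_V)\in\ker\pi$ for some nonempty $V$, a contradiction.
\end{proof}

\section{Normal structure and simplicity} \label{simple-sec}

We finish with the group-theoretic counterparts of the results on ideals and simplicity in \cite{Tom}. Orbits are those of Example~\ref{lpa-model}, and $L=L_K(E)$.

\begin{theorem} \label{lpa-normal}
Let $n\geq1$. Suppose that every orbit $O$ with $n|O|=2$ consists of finite paths, and that there is no such orbit if $|K|\leq3$. These conditions are vacuous for $n\geq3$. Then a subgroup $H$ of $\GL_n(L)$ is normalized by $\EL_n(L)$ if and only if
\[
\EL_n(L,I)\subseteq H\subseteq C_n(L,I)
\]
for some ideal $I$ of $L$. The ideal is unique if $n|O|\geq2$ for all orbits. Each group $\EL_n(L,I)$ is normal in $\GL_n(L)$.
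\end{theorem}

\begin{proof}
The hypotheses say that all orbits for $M_n(L)$ are standard. Apply Theorem~\ref{sandwich} and Proposition~\ref{formula}.
\end{proof}

\begin{corollary}
Suppose that $n|O|\geq3$ for all orbits. Then $\EL_n(L)$ is simple modulo its center if and only if $L$ is a simple ring.
\end{corollary}

\begin{proof}
By Lemma~\ref{ideals}, the center of $\EL_n(L)$ is $\EL_n(L)\cap C_n(L,0)$, and it is a proper subgroup. If $L$ is simple, Theorem~\ref{lpa-normal} shows that every normal subgroup is central or is the whole group.

If $I$ is a proper nonzero ideal, then Lemma~\ref{ideals} shows that the normal subgroup $\EL_n(L)\cap C_n(L,I)$ lies strictly between the center and $\EL_n(L)$.
\end{proof}

\begin{remark} \label{open}
For $|K|\leq3$ the hypothesis of Theorem~\ref{lpa-normal} is necessary. An orbit with $n|O|=2$ gives a surjection $\theta:M_n(L)\to M_2(K)$, after setting $t=1$ if needed. Let $H$ be the preimage in $\GL_n(L)$ of the derived subgroup of $\SL_2(K)$. If $\theta(M_n(I))=0$, then $H\not\subseteq C_n(L,I)$. Otherwise $\EL_n(L,I)\not\subseteq H$.

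The one case that we leave undecided is that in which $|K|\geq4$ and some orbit of infinite paths has $n|O|=2$. It includes the group $\GL_2(K[t,t^{-1}])$. It does not affect Theorems~\ref{main}, \ref{units} or \ref{groupoid}.
\end{remark}

\end{document}
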